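\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Gm}{\mathbb{G}_m}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\X}{{\overline X}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\cl}{\operatorname{cl}}
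\newcommand{\tors}{{\operatorname{tors}}}
\newcommand{\nr}{{\operatorname{nr}}}
\newcommand{\by}{\xrightarrow}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rks}[thm]{Remarks}

\begin{document}
\title[Torsion orders over any field]{Torsion order of surfaces over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahn computed the torsion order of a surface over an algebraically closed field, away from the characteristic. We compute it over every field, again away from the characteristic, in terms of the Galois complex $\tau_{\le 2}R\Gamma(\X,\Gm)$. When the surface has a $0$-cycle of degree $1$, we show that the torsion order is also the exponent of its unramified cohomology of degree $3$, taken modulo constants and over all extension fields. Degree $2$ does not suffice, and the $0$-cycle cannot be dispensed with. This settles a question of Kahn for surfaces.
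\end{abstract}
\maketitle

\tableofcontents

\subsection*{Introduction}

Let $k$ be a field of exponential characteristic $p$, and let $X$ be a smooth projective $k$-surface with $CH_0(X_{k(X)})\otimes\Q\simeq\Q$. The order of the generic point in $CH_0(X_{k(X)})/CH_0(X)$ is the \emph{torsion order} $\Tor(X)$ of \cite{kahn,ch-le}; we write $\Tor^p(X)$ for its prime-to-$p$ part. For $k$ algebraically closed, Kahn proved that $\Tor^p(X)$ is the exponent of $\NS(X)_\tors[1/p]$ \cite[Cor. 5.4]{kahn}. It is then equal to $\Tor(X,\sH)$, the least integer killing the unramified cohomology of $X_K$ modulo constants for all $K/k$. He asked whether the latter equality holds in general \cite[Question 2.5]{kahn}.

Our main result computes $\Tor^p(X)$ with no hypothesis on $k$ and none on the index of $X$ (Theorem \ref{tA}). It is simplest to state when $X$ has a $0$-cycle of degree $1$. Consider the complex of Galois modules
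\[C(X)=\big(\tau_{[1,2]}R\Gamma(\X,\Gm)\big)[1]\otimes\Z[1/p],\]
whose cohomology groups are the Picard and Brauer groups of $\X$. Let $t(C(X))$ be the least $n>0$ such that multiplication by $n$ on $C(X)$ factors through a permutation module in the derived category. Then (Theorems \ref{tA} and \ref{tB}):
\begin{equation}\label{eq0}
\Tor^p(X)=t(C(X))=\Tor(X,\sH_3)=\Tor(X,\sH),
\end{equation}
where $\sH_3$ refers to unramified cohomology of degree $3$. More generally, this cohomology detects normalised birational correspondences with target $X$. Over an algebraically closed field, Sato and Yamazaki proved such a detection theorem using degrees $1$ and $2$ \cite[Th. 1.2]{sy}. Those degrees are not enough in general: we give a del Pezzo surface with $\Tor(X)=4$ and $\Tor(X,\sH_2)=2$ (Example \ref{eQ8}). Without a $0$-cycle of degree $1$, Kahn's equality can fail (Example \ref{econic}).

Two results were available over non-closed fields. Gille and Colliot-Th\'el\`ene showed that a geometrically rational surface over a perfect field has torsion order $1$ if and only if it has index $1$ and $\Pic(\X)$ is a direct summand of a permutation module \cite[Th. B]{gille}. In characteristic $0$, if $X(k)\ne\emptyset$ and $\NS(\X)/\tors$ is a permutation module, Colliot-Th\'el\`ene's theorem \cite[Th. A.1]{kahn} gives $\Tor(X)\mid e^2$, where $e$ is the exponent of $\NS(\X)_\tors$. From \eqref{eq0} we deduce a bound for any Galois action, and the exact value when the action on $\NS(\X)$ is trivial (Corollary \ref{c1}); this contains Kahn's theorem. Over a finite field, $\Tor^p(X)$ turns out to be computed by the Brauer groups of $X$ over the finite extensions (Corollary \ref{c2}).

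\section{Notation and reminders}

\subsection{Galois complexes} Put $\Lambda=\Z[1/p]$ and $(\Q/\Z)'=\Q/\Lambda$. \emph{From now on, all Chow, divisor, Picard, N\'eron--Severi and Brauer groups are tensored with $\Lambda$.} Cohomology is \'etale, and varieties are geometrically connected.

For a field $K\supseteq k$, let $K_s$ be a separable closure, $G_K$ the absolute Galois group, and $D(K)$ the derived category of discrete $\Lambda[G_K]$-modules. We write $\Hom_K$ and $\Ext_K$ for morphisms in $D(K)$, and $\otimes$ for the derived tensor product. We set
\[\G=\G_K=K_s^*\otimes\Lambda.\]
This is a divisible group with torsion subgroup $\mu=(\Q/\Z)'(1)$. A \emph{lattice} is a module which is free of finite rank over $\Lambda$, and a \emph{permutation module} is a lattice with a basis permuted by $G_K$.

\begin{defn} For $D\in D(k)$, the integers $n$ such that $n1_D$ factors through a permutation module, placed in degree $0$, form an ideal of $\Z$. We denote its nonnegative generator by $t(D)$.
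\end{defn}

\subsection{Torsion orders} Call a smooth projective variety $X$ \emph{$\Q$-trivial} if $CH_0(X_{k(X)})\otimes\Q\simeq\Q$. Then $\Tor^p(X)$ is the order of the generic point $\eta_X$ in $CH_0(X_{k(X)})/CH_0(X)$. Write $A_0\subset CH_0$ for the classes of degree $0$, and put
\begin{gather*}
H^i(K)=H^i(K,(\Q/\Z)'(i-1)),\\
H^i_\nr(X_K)=H^i_\nr(X_K,(\Q/\Z)'(i-1)).
\end{gather*}
Let $\bar H^i_\nr(X_K)$ be the cokernel of $H^i(K)\to H^i_\nr(X_K)$. Following \cite[Def. 2.1]{kahn}, $\Tor(X,\sH_i)$ is the least common multiple of the exponents of these groups for all $K/k$, and $\Tor(X,\sH)$ is that of the $\Tor(X,\sH_i)$. By \cite[Lemma 1.6]{kahn},
\begin{equation}\label{eqkill}
\Tor^p(X)\text{ kills } A_0(X_K)\text{ and }\bar H^i_\nr(X_K)\text{ for all } K \text{ and } i.
\end{equation}

For $Y$ smooth projective, an element $f\in CH_0(X_{k(Y)})$ is a birational correspondence from $Y$ to $X$. It acts covariantly on $CH_0$ and contravariantly on $H^i_\nr$ \cite[Ex. 1.3]{kahn}. These actions are adjoint for the pairing
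\[CH_0(X_K)\times H^i_\nr(X_K)\to H^i(K),\qquad \langle x,\alpha\rangle=\Cor_{K(x)/K}\alpha(x).\]

\subsection{Weight two} We use the \'etale motivic complexes $\Lambda(1)=(\Gm\otimes\Lambda)[-1]$ and $\Lambda(2)$. For $m$ prime to $p$ one has $\Lambda(2)\otimes\Z/m=\mu_m^{\otimes2}$, and $H^4(K,\Lambda(2))=H^3(K)$. For every smooth variety $W$ over a field there is a natural exact sequence
\begin{equation}\label{eqw2}
0\to CH^2(W)\to H^4(W,\Lambda(2))\to H^3_\nr(W)\to 0,
\end{equation}
see \cite[Th. 1.1]{kahn96} and \cite[Prop. 2.9]{kahn12}. The first map lifts the cycle class modulo $m$, and the second is restriction to the generic point.

\section{The Picard--Brauer complex}

In this section, $X$ is a $\Q$-trivial $k$-variety of any dimension.

\subsection{Definition} For a $k$-scheme $\pi:Y\to\Spec k$, put $R(Y)=R\pi_*(\Gm\otimes\Lambda)\in D(k)$. We set
\[\sG(X)=\tau_{\le2}R(X),\qquad C=C(X)=(\tau_{\ge1}\sG(X))[1],\]
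whence an exact triangle
\begin{equation}\label{eqtri}
\G\by{\iota}\sG(X)\to C[-1]\to\G[1].
\end{equation}
The complex $C$ has two cohomology modules,
\[N:=H^0(C)=\Pic(\X),\qquad B:=H^1(C)=\Br(\X).\]
Since $X$ is $\Q$-trivial, $b_1=0$ and $b_2=\rho$. Hence $N=\NS(\X)$ is finitely generated, $B$ is finite, and neither changes under an extension of algebraically closed fields \cite[\S2.2]{kahn}. In particular, $C(X_K)$ is the inverse image of $C(X)$ for every $K/k$; we still denote it by $C$.

\subsection{Action of $0$-cycles} For a closed point $x\in X$, let $x^*:R(X)\to R(x)\to\G$ be restriction followed by the norm. By linearity we get a morphism $z^*:R(X)\to\G$ for every $0$-cycle $z$. Its formation commutes with field extensions, and $z^*\iota=\deg z$.

\begin{lemma} The morphism $z^*$ only depends on the class of $z$ in $CH_0(X)$.
\end{lemma}

\begin{proof} Let $Z$ be the normalisation of an integral curve on $X$, and let $g:Z\to\P^1$ be finite. The norm of $g$ gives a morphism $R(Z)\to R(\P^1)$. For $a\in\P^1(k)$, the composition
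\[R(X)\to R(Z)\to R(\P^1)\by{a^*}\G\]
is the morphism attached to the image in $X$ of the cycle $g^*a$. As $p$ is inverted, $\G\to R(\A^1)$ is an isomorphism. Thus $0^*=1^*$.
\end{proof}

Let $w\in A_0(X_K)$. By \eqref{eqtri}, the restriction of $w^*$ to $\sG(X_K)$ factors through $C[-1]$. The factorisation is unique, because $\Hom_K(\G[1],\G)=0$. This defines a homomorphism, natural in $K$:
\[\Phi:A_0(X_K)\to\Hom_K(C,\G[1]).\]

\subsection{The generic point}

\begin{prop}\label{pgen} Let $F=k(X)$, and let $z\in CH_0(X)$ have degree $n$. Then $\Phi(n\eta_X-z_F)=0$ if and only if the endomorphism $u=n-\iota z^*$ of $\sG(X)$ factors through $P[-1]$ for some permutation module $P$.
\end{prop}

\begin{proof} Let $\pi:\Spec F\to\Spec k$ be the projection, and let $j^*:R(X)\to R\pi_*\G_F$ be restriction to the generic point. The morphisms $j^*$ and $j^*\iota z^*$ are adjoint to the compositions of the base change morphism $\pi^*R(X)\to R(X_F)$ with $\eta_X^*$ and $z_F^*$ respectively. So $j^*u$ is adjoint to
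\[\pi^*\sG(X)\to C[-1]\by{\Phi(n\eta_X-z_F)[-1]}\G_F.\]
Since $\Hom_F(\pi^*\G_k[1],\G_F)=0$, it follows that $\Phi(n\eta_X-z_F)=0$ if and only if $j^*u=0$.

If $P$ is a permutation module, $\Hom_k(P[-1],R\pi_*\G_F)=0$ by Hilbert's Theorem 90. This gives one implication.

Conversely, suppose $j^*u=0$, and let $Z$ be the fibre of $j^*$. Its cohomology is that of $\Gm\otimes\Lambda$ on $X_{k_s}$ with supports in codimension $\ge1$. Thus $H^0(Z)=0$ and $H^1(Z)=\Div(X_{k_s})$. Moreover $H^2(Z)=0$, by Theorem 90 and the injectivity of $\Br(X_{k_s})\to\Br(k_s(X))$. Now $u$ lifts to $Z$, and $\sG(X)$ lies in degrees $\le2$. Hence $u$ factors as
\[\sG(X)\to\tau_{\le2}Z=\Div(X_{k_s})[-1]\to\sG(X).\]
For degree reasons, the first arrow comes from a morphism $C\to\Div(X_{k_s})$. The target is a direct sum of permutation modules. As $N$ and $B$ are finitely generated, this morphism factors through a finite subsum.
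\end{proof}

\section{Cup-products with values in $H^3$}

\subsection{Invisible classes} Let $F\supseteq k$, let $D\in D(F)$ be bounded, and let $\phi\in\Hom_F(D,\G[1])$. For each $K/F$, the product $\Lambda(1)\otimes\Lambda(1)\to\Lambda(2)$ gives a homomorphism
\begin{equation}\label{eqcup}
H^1(K,D\otimes\G)\by{\phi}H^2(K,\G\otimes\G)\to H^4(K,\Lambda(2))=H^3(K).
\end{equation}

\begin{defn} We call $\phi$ \emph{invisible} if \eqref{eqcup} is zero for every $K/F$.
\end{defn}

This property is preserved by field extensions and by composition with a morphism $D'\to D$.

\begin{lemma}\label{lorth} Let $X$ be $\Q$-trivial, with a $0$-cycle of degree $1$, and let $w\in A_0(X_F)$. If $\langle w_K,\alpha\rangle=0$ for all $K/F$ and all $\alpha\in H^3_\nr(X_K)$, then $\Phi(w)$ is invisible.
\end{lemma}

\begin{proof} Since $B$ is finite, $C\otimes(\G/\mu)$ is a uniquely divisible module in degree $0$. So $H^1(K,C\otimes\mu)\to H^1(K,C\otimes\G)$ is onto, and it suffices to see that $\Phi(w)$ induces the zero map
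\[H^1(K,C\otimes\mu)\to H^2(K,\G\otimes\mu).\]
The $0$-cycle of degree $1$ splits \eqref{eqtri}. Hence this map factors through
\[w^*\otimes1:H^2(K,R(X_K)\otimes\mu)\to H^2(K,\G\otimes\mu).\]
By Kummer theory, $\Gm\otimes\mu=(\Q/\Z)'(2)[1]$, compatibly with restrictions and norms. The last map is therefore $\langle w_K,-\rangle:H^3(X_K,(\Q/\Z)'(2))\to H^3(K)$, which is zero by assumption.
\end{proof}

An invisible class need not vanish. We shall see, however, that it cannot vary in a family. In the rest of this section, $Y$ is a smooth $k$-variety and $F=k(Y)$. For an object $\phi$ over $F$, we write $\phi_1,\phi_2$ for its two inverse images over $k(Y\times Y)$.

\begin{prop}\label{pinv} Let $X$ be $\Q$-trivial and $C=C(X)$. If $\phi\in\Hom_F(C,\G[1])$ is invisible, then $\phi_1=\phi_2$.
\end{prop}

We first prove the same statement for a lattice, and then reduce to that case.

\subsection{Lattices} Here the argument is taken from the computation by Blinstein and Merkurjev of the degree $3$ invariants of a torus \cite{bm}.

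\begin{lemma}\label{llat} Let $Q$ be a lattice over $k$. If $\phi\in\Ext^1_F(Q,\G)$ is invisible, then $\phi_1=\phi_2$.
\end{lemma}

\begin{proof} Let $S$ be a $k$-torus whose cocharacter group, tensored with $\Lambda$, is $Q$. Choose an $S$-torsor $U\to W$, where $W$ is a smooth quasi-projective variety and $U$ is open in a representation of $S$, with complement of codimension $\ge4$. Let $\xi\in H^2(W,Q\otimes\Lambda(1))$ be its class. For $K/k$, inverse image and cup-product with $\xi$ give a morphism in $D(K)$
\[R\Gamma(K_s,\Lambda(2))\oplus(Q^\vee\otimes\G)[-3]\to R\Gamma(W_{K_s},\Lambda(2)).\]
Over $K_s$ the torus is split. By homotopy invariance and purity, the cohomology of $W_{K_s}$ in degrees $\le3$ is then that of a product of large projective spaces. The projective bundle formula shows that the source above is the truncation $\tau_{\le3}$ of the target. Taking $H^4(K,-)$, we obtain an injection
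\begin{equation}\label{eqxi}
\cup\,\xi:\Ext^1_K(Q,\G)=H^1(K,Q^\vee\otimes\G)\hookrightarrow H^4(W_K,\Lambda(2)).
\end{equation}

As $\phi$ is invisible, $\phi\cup\xi$ vanishes at the generic point of $W_F$. By \eqref{eqw2}, it lies in $CH^2(W_F)$. This group is generated by second Chern classes of elements of $K_0(W_F)=K_0^S(U_F)$, which is a quotient of the representation ring of $S_F$. Irreducible representations of a torus correspond to Galois orbits of characters, and $G_F\to G_k$ is onto. So all representations of $S_F$ are defined over $k$, and $\phi\cup\xi$ comes from $CH^2(W)$. Thus $\phi_1\cup\xi=\phi_2\cup\xi$, and we conclude by \eqref{eqxi} for $K=k(Y\times Y)$.
\end{proof}

\subsection{Modules with torsion}

\begin{lemma}\label{lmod} Let $M$ be a finitely generated module over $k$, and let $s$ be an indeterminate. There are a lattice $Q$ over $k(s)$ and a morphism $Q\to M$ over $k(s)$ such that
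\[\Ext^1_K(M,\G)\to\Ext^1_{K(s)}(Q,\G)\]
is injective for every $K/k$.
\end{lemma}

\begin{proof} By a transfer argument and Theorem 90, there is an integer $m$ prime to $p$ which kills $\Ext^1_K(M,\G)$ for all $K$. Choose an exact sequence $0\to Q_1\to P\to M\to0$, with $P$ a permutation module. Then
\begin{equation}\label{eqpres}
\Hom_K(P,\G)\to\Hom_K(Q_1,\G)\to\Ext^1_K(M,\G)\to0
\end{equation}
is exact for all $K$.

Define $k(v)/k(s)$ by $v^m=(-1)^{m-1}s$, so that $v$ has norm $s$. Let $I$ be the corresponding permutation module of rank $m$, and let $\Lambda\to I$ send $1$ to the sum of the basis. Let $Q$ be the push-out of $P\leftarrow Q_1\to Q_1\otimes I$. It is an extension of $Q_1\otimes(I/\Lambda)$ by $P$, hence a lattice, and there is an exact sequence
\begin{equation}\label{eqQ}
0\to Q_1\otimes I\to Q\to M\to0.
\end{equation}

Suppose that the class of $a\in\Hom_K(Q_1,\G)$ dies in $\Ext^1_{K(s)}(Q,\G)$. By \eqref{eqQ}, \eqref{eqpres} and Shapiro's lemma, we have in additive notation
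\[a=N_{K(v)/K(s)}(b)+c_{|Q_1}\]
for some $G_K$-homomorphisms $b:Q_1\to K_s(v)^*\otimes\Lambda$ and $c:P\to K_s(s)^*\otimes\Lambda$. Let $\lambda_s:K_s(s)^*\to K_s^*$ and $\lambda_v:K_s(v)^*\to K_s^*$ send a function to the first nonzero coefficient of its Laurent expansion at $0$. These maps are $G_K$-equivariant. One has $\lambda_s\circ N=m\lambda_v$, as one checks on $v$ and on units. Hence
\[a=m\lambda_v(b)+\lambda_s(c)_{|Q_1},\]
and the class of $a$ lies in $m\Ext^1_K(M,\G)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pinv}] We have $B=\varinjlim H^1(L,C)$, where $L$ runs through the finite separable extensions of $k$. So there is a permutation module $P=\bigoplus\Lambda[G_k/G_{L_i}]$ with a morphism $P[-1]\to C$ which is onto on $H^1$. Its cone is a finitely generated module $M$:
\[P[-1]\to C\to M\to P.\]

The restriction of $\phi$ to $P[-1]$ is a family of classes $\beta_i\in\Br(FL_i)$. Write $L_i=k(\theta_i)$, and let $s$ be an indeterminate. Invisibility gives
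\[\Cor_{FL_i(s)/F(s)}\big(\beta_i\cup(s-\theta_i)\big)=0\quad\text{in }H^3(F(s)).\]
The closed point $\theta_i$ of $\A^1_F$ has residue field $FL_i$, and the residue of the left side at this point is $\pm\beta_i$. Thus all $\beta_i$ vanish, and $\phi$ comes from some $\psi\in\Ext^1_F(M,\G)$.

Since $H^1(K,P\otimes\G)=0$, the map $H^1(K,C\otimes\G)\to H^1(K,M\otimes\G)$ is onto for all $K$. So $\psi$ is invisible. Take $Q\to M$ as in Lemma \ref{lmod}. By Lemma \ref{llat}, applied over $k(s)$, the classes $\psi_1$ and $\psi_2$ have the same image in $\Ext^1_{k(Y\times Y)(s)}(Q,\G)$. Hence $\psi_1=\psi_2$, and $\phi_1=\phi_2$.
\end{proof}

\section{Torsion order of surfaces}

The dimension of $X$ enters only through the next proposition.

\begin{prop}\label{pinj} Let $X$ be a $\Q$-trivial surface over $K$, with a $0$-cycle of degree $1$. Then $\Phi:A_0(X)\to\Hom_K(C,\G[1])$ is injective.
\end{prop}

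\begin{proof} Let $\pi:X\to\Spec K$ be the projection. We shall use the following remark twice: if a constant class $\pi^*c$ is the class of a cycle of codimension $2$, then $c=0$. Indeed, $c$ then vanishes over the residue field of every closed point, and $X$ has a $0$-cycle of degree $1$.

Put $n=\Tor^p(X)$ and $m=n^2$. Let $w\in A_0(X)$ satisfy $\Phi(w)=0$. For $i\ge3$, Kummer theory gives $H^i(R(X))=H^i(\X,\mu)$. For $i=3$ this group is dual to $\prod_{l\ne p}H^1(\X,\Z_l(1))$, which is $0$ because $b_1=0$. Hence $w^*:R(X)\to\G$ factors through
\[\tau_{\ge3}R(X)=(\Q/\Z)'(-1)[-4].\]
Apply $R\Hom_\Lambda(\Z/m,-)$. In the derived category of discrete $\Z/m[G_K]$-modules, we find that evaluation at $w$ factors as
\[R\pi_*\mu_m\to\mu_m^{\otimes-1}[-4]\to\mu_m.\]
Poincar\'e duality gives
\[\Hom(R\pi_*\mu_m,\mu_m^{\otimes i}[j])=H^{j+4}(X,\mu_m^{\otimes i+1}).\]
The composition above corresponds to $\cl(w)\in H^4(X,\mu_m^{\otimes2})$. The first arrow corresponds to an element of $H^0(X,\Z/m)=\Z/m$, and the second is an element of $H^4(K,\mu_m^{\otimes2})$. Thus $\cl(w)$ is constant, hence zero.

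We may therefore write $w=n^2y$ in $H^4(X,\Lambda(2))$. By \eqref{eqkill} and \eqref{eqw2}, we have $ny=w'+\pi^*c$ with $w'\in CH^2(X)$ and $c\in H^3(K)$. Then $\pi^*(nc)=w-nw'$, so $nc=0$ and $w=nw'$. It follows that $w'$ has degree $0$, and $w=0$ by \eqref{eqkill}.
\end{proof}

\begin{thm}\label{tA} Let $X$ be a $\Q$-trivial surface over any field $k$.\\
a) Let $z\in CH_0(X)$ have degree $n$. Then $n\eta_X=z_{k(X)}$ if and only if the endomorphism $n-\iota z^*$ of $\sG(X)$ factors through $P[-1]$ for some permutation module $P$. Hence $\Tor^p(X)$ is the least integer $n>0$ for which some $z$ of degree $n$ has this property.\\
b) If $X$ has a $0$-cycle of degree $1$, then $\Tor^p(X)=t(C(X))$.
\end{thm}

\begin{proof} a) The surface $X_{k(X)}$ has a rational point, so Proposition \ref{pinj} applies to it. Combine it with Proposition \ref{pgen}.

b) Let $x_0$ have degree $1$. By \eqref{eqkill}, $\Tor^p(X)$ is the order of $\eta_X-x_0$ in $CH_0(X_{k(X)})$. The morphism $x_0^*$ gives a splitting $\sG(X)\simeq\G\oplus C[-1]$, in which $n-\iota(nx_0)^*$ becomes $0\oplus n$. Now apply a) with $z=nx_0$.
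\end{proof}

\begin{thm}\label{tB} Let $X$ be a $\Q$-trivial surface over any field $k$, with a $0$-cycle of degree $1$.\\
a) Let $Y$ be a smooth projective variety with a $0$-cycle of degree $1$. An element $f\in CH_0(X_{k(Y)})$ comes from $CH_0(X)$ if and only if
\[f^*:\bar H^3_\nr(X_K)\to\bar H^3_\nr(Y_K)\]
is zero for every $K/k$.\\
b) We have $\Tor^p(X)=\Tor(X,\sH_3)=\Tor(X,\sH)$.
\end{thm}

\begin{proof} a) The condition is clearly necessary. Suppose that it holds. Let $y_0\in CH_0(Y)$ have degree $1$, let $F=k(Y)$, and put
\[w=f_*(\eta_Y-y_0)=f-(f_*y_0)_F\in A_0(X_F).\]
For $K/F$ and $\alpha\in H^3_\nr(X_K)$, the class $f^*\alpha$ is constant, so
\[\langle w_K,\alpha\rangle=\langle(\eta_Y-y_0)_K,f^*\alpha\rangle=0.\]
By Lemma \ref{lorth}, $\Phi(w)$ is invisible. Propositions \ref{pinv} and \ref{pinj} now give $w_1=w_2$ in $CH_0(X_{k(Y\times Y)})$.

View both sides as birational correspondences from $Y_F$ to $X_F$, where $F$ is the function field of the first factor. Then $w_1$ is the constant correspondence with value $w$, while $w_2$ is obtained from the correspondence $w$ by extension of scalars. Applying them to $y_0$, we get $w=(w_*y_0)_F=0$. Thus $f=(f_*y_0)_F$.

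b) By \eqref{eqkill}, $\Tor(X,\sH_3)\mid\Tor(X,\sH)\mid\Tor^p(X)$. For the converse, apply a) with $Y=X$ and $f=\Tor(X,\sH_3)\,\eta_X$.
\end{proof}

\section{Computations and examples}

In this section $X$ is a $\Q$-trivial surface. We put $T=N_\tors$ and $\bar N=N/T$, and we write $e$ for the exponent of $T$. By Poincar\'e duality, $e$ is also the exponent of $B$, and the intersection form on $\bar N$ is unimodular over $\Lambda$.

\begin{cor}\label{c1} Suppose that $X$ has a $0$-cycle of degree $1$.\\
a) $\Tor^p(X)$ is divisible by $e$ and by $t(\bar N)$, and divides $e^2t(\bar N)$. In particular, $\Tor^p(X)=t(N)$ if $N$ is torsion-free.\\
b) If $G_k$ acts trivially on $N$, then $\Tor^p(X)=ee'$, where $e'$ is the exponent of the image of $G_k$ in $\Aut H^2(\X,\mu_e)$.
\end{cor}

For $k$ algebraically closed we have $e'=1$, and b) is Kahn's theorem.

\begin{proof} a) If $n1_C$ factors through a permutation module $P$, then $n$ kills $T$ and $n1_{\bar N}$ factors through $P$, as one sees on $H^0$. Conversely, $e1_C$ factors through $N\to C$ because $eB=0$, and $e1_N$ factors through $\bar N$. So $e^2t(\bar N)1_C$ factors through a permutation module.

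b) Let $Z$ be the normalisation of a curve on $X$. The complex $R(Z)$ lies in degrees $0$ and $1$, so the degree defines a morphism $R(Z)\to\Lambda[-1]$. We deduce a morphism $C\to\Lambda$, which on $N$ is intersection with $Z$. Since \eqref{eqtri} splits, $\Pic(X)\to N$ is onto. By unimodularity, the projection $N\to\bar N$ therefore extends to $C$. It also has a section, so $C\simeq\bar N\oplus C'$, with an exact triangle
\[T\by{i}C'\by{r}B[-1]\to T[1].\]
We have $t(C)=t(C')$.

The map $\epsilon\mapsto i\epsilon r$ identifies $\Ext^1_k(B,T)$ with the endomorphisms of $C'$ which vanish on cohomology. Write $e1_{C'}=i\epsilon r$. Over $k_s$ the triangle splits, so $\epsilon$ is trivial as an extension of abelian groups. Thus
\[\epsilon\in H^1(k,\Hom(B,T))=\Hom(G_k,\Hom(B,T)).\]
The cones of $\epsilon$, $\epsilon r$ and $i\epsilon r$ have the same $H^0$. Hence $H^0(C'\otimes\Z/e)$ is an extension of $B$ by $T$ with class $\pm\epsilon$. Since
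\[H^2(\X,\mu_e)=H^0(C\otimes\Z/e)=\bar N/e\oplus H^0(C'\otimes\Z/e),\]
the order of $\epsilon$ is $e'$. In particular $ee'1_{C'}=0$.

Conversely, suppose that $n1_{C'}$ factors through a permutation module $P$. Then $e\mid n$. The two arrows have the form $ar$ and $ib$, with $a\in\Ext^1_k(B,P)$ and $b:P\to T$, and $(n/e)\epsilon=ba$. As $b$ factors through the coinvariants of $P$, we may assume that $G_k$ acts trivially on $P$. It then acts trivially on the extension $a$, because $\Hom(B,P)=0$, and hence on the extension $ba$. This forces $(n/e)\epsilon=0$, that is, $ee'\mid n$.
\end{proof}

\begin{cor}\label{c2} If $k$ is finite, $\Tor^p(X)$ is the least integer killing $\Br(X_L)$ for all finite extensions $L/k$.
\end{cor}

\begin{proof} By the Lang--Weil estimates, $X$ has a $0$-cycle of degree $1$. So $\Br(X_L)=H^1(L,C)$, and $\Tor^p(X)$ kills these groups. Conversely, let $n$ kill all of them. Then $nB=0$.

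The group $G_k$ acts on $N$ through a finite cyclic group $\Gamma$. Choose a surjection $P\to N$ from a permutation $\Gamma$-module, which is onto on the invariants of each subgroup. Its kernel $Q$ has $H^1(\Gamma',Q)=0$ for all $\Gamma'\subseteq\Gamma$. By a theorem of Endo and Miyata \cite[Prop. 2]{cts77}, such a lattice over a cyclic group is a direct summand of a permutation module. (One makes this construction over $\Z$, then inverts $p$.)

Let $g:C\to C''$ be the cone of $P\to C$. There is an exact triangle $Q[1]\to C''\to B[-1]$, so $ng$ lifts to $h:C\to Q[1]$. It suffices to show that $h=0$, for then $n1_C$ factors through $P$. As $H^2(L,Q)\to H^1(L,C'')$ is injective, $h$ is zero on $H^1(L,C)$ for all $L$. By Shapiro's lemma, we are reduced to the following claim: a morphism $h:C\to\Lambda[1]$ in $D(L)$ which is zero on $H^1(L,C)$ is zero.

For a finitely generated module $M$, the map from $\Ext^r_L(M,\Lambda)$ to the Pontryagin dual $H^{2-r}(L,M)^*$ is bijective for $r\ge1$, and has dense image for $r=0$ \cite[I, Ex. 1.10]{milne}. The case $r=1$ shows that $h$ vanishes on $N$. So $h$ comes from some $h'\in\Ext^2_L(B,\Lambda)=H^0(L,B)^*$. By assumption, $h'$ factors through the finite image of $H^0(L,B)\to H^2(L,N)$. By the case $r=0$, it comes from $\Hom_L(N,\Lambda)$, and thus $h=0$.
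\end{proof}

The next two examples show that Theorem \ref{tB} b) is optimal.

\begin{ex}[degree $3$ is needed]\label{eQ8} Let $\sO$ be the Hurwitz order in the rational quaternions, and let $\mathfrak P=(1+i)\sO$ be its different. The lattice $E_8$ can be realised as
\[\{(x,y)\in\sO^2\mid x\equiv y \bmod{\mathfrak P}\},\]
with the form $\Nrd(x)+\Nrd(y)$. This is a free left $\sO$-module of rank $2$, on which the quaternion group $\Gamma=\{\pm1,\pm i,\pm j,\pm ij\}$ acts by isometries. There are del Pezzo surfaces of degree $1$ over $\Q$ on whose Picard group Galois acts through the whole of $W(E_8)=\Aut(E_8)$ \cite{vz}. Over a suitable number field $k$, we get such a surface $X$ with Galois image $\Gamma$ and $N\simeq\Z\oplus\sO^2$. The base point of $|-K_X|$ is rational. We claim that
\[\Tor(X,\sH_1)=1,\qquad\Tor(X,\sH_2)=2,\qquad\Tor(X)=4.\]

Here $C=N$ is torsion-free, which gives the first equality. We have $\bar H^2_\nr(X_K)=H^1(\Gamma',\sO^2)$, where $\Gamma'\subseteq\Gamma$ is the image of $G_K$. Every nontrivial $\Gamma'$ contains the central element $-1$, so this group is killed by $2$. It is nonzero for $\Gamma'=\{\pm1\}$, whence the second equality.

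By Theorem \ref{tA}, $\Tor(X)=t(\sO)$. Consider a composition $\sO\to\Z[G_k/H]\to\sO$. If $H$ acts nontrivially on $\sO$, it has no fixed vector and the composition is zero. Otherwise, the composition is an integer multiple of
\[x\mapsto\sum_{g\in\Gamma}\Trd(g^{-1}xb)\,ga=4xba\]
for some $a\in\sO$ and $b\in\mathfrak P^{-1}$, and all these maps occur. So $t(\sO)$ generates $\Z\cap4\mathfrak P^{-1}=4\Z$.
\end{ex}

\begin{ex}[the $0$-cycle is needed]\label{econic} Let $p\ne2$, let $Z$ be a conic without rational points, and let $X=Z\times\P^1$. Then $\Tor(X)=2$, but $\Tor(X,\sH)=1$. The second fact is a special case of results on Pfister neighbours \cite{ks}; we recall why it holds.

The group $H^i_\nr(X_K)=H^i_\nr(Z_K)$ is a quotient of the middle term in the exact sequence
\[H^i(K)\to H^i(Z_K,(\Q/\Z)'(i-1))\to H^{i-2}(K,(\Q/\Z)'(i-2)).\]
The last term is divisible by the norm residue theorem. If $x\in Z$ is a point of degree $2$, an element $2c$ of this term is the image of $\cl(x)\cup c$, which vanishes at the generic point. So every unramified class is constant.
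\end{ex}

\begin{rks} a) For a geometrically rational surface, $\Hom_K(C,\G[1])$ is the $H^1$ of the N\'eron--Severi torus. The map $\Phi$ is modelled on the characteristic homomorphism of Bloch \cite{bloch} and Colliot-Th\'el\`ene--Sansuc \cite{cts81}, whose injectivity is due to Colliot-Th\'el\`ene \cite{ct83}. The idea of letting $0$-cycles act on the complex $R\Gamma(\X,\Gm)$ is found in van Hamel's work \cite{vh}. The last paragraph of the proof of Proposition \ref{pinj} is an effective form of an injectivity theorem for the cycle class, which goes back to S. Saito; see \cite[Th. A.4]{kahn}.\\
b) The value of $\Tor(X,\sH_2)$ in \cite[Prop. 2.3]{kahn}, and the deduction of \cite[(2.2)]{kahn} from it, are to be read over an algebraically closed field, as Example \ref{eQ8} shows. Over the complex numbers, Kahn's theorem is closely related to the work of Gorchinskiy and Orlov on the torsion motive of a surface \cite{go}.\\
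c) We prove nothing about the $p$-primary part of $\Tor(X)$, and we do not decide Kahn's question for varieties of index $1$ and dimension $\ge3$. The proofs of Theorems \ref{tA} and \ref{tB} do apply to any $\Q$-trivial $X$ such that $\Phi$ is injective on $A_0(X_K)$ whenever $X_K$ has a $0$-cycle of degree $1$.
\end{rks}

\begin{thebibliography}{99}
\bibitem{bm} S. Blinstein, A. Merkurjev, \emph{Cohomological invariants of algebraic tori}, Algebra Number Theory {\bf 7} (2013), 1643--1684.
\bibitem{bloch} S. Bloch, \emph{On the Chow groups of certain rational surfaces}, Ann. Sci. \'Ec. Norm. Sup. {\bf 14} (1981), 41--59.
\bibitem{ch-le} A. Chatzistamatiou, M. Levine, \emph{Torsion orders of complete intersections}, Algebra Number Theory {\bf 11} (2017), 1779--1835.
\bibitem{ct83} J.-L. Colliot-Th\'el\`ene, \emph{Hilbert's Theorem 90 for $K_2$, with application to the Chow groups of rational surfaces}, Invent. Math. {\bf 71} (1983), 1--20.
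\bibitem{cts77} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, \emph{La $R$-\'equivalence sur les tores}, Ann. Sci. \'Ec. Norm. Sup. {\bf 10} (1977), 175--229.
\bibitem{cts81} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, \emph{On the Chow groups of certain rational surfaces: a sequel to a paper of S. Bloch}, Duke Math. J. {\bf 48} (1981), 421--447.
\bibitem{gille} S. Gille, \emph{Permutation modules and Chow motives of geometrically rational surfaces} (with an appendix by J.-L. Colliot-Th\'el\`ene), J. Algebra {\bf 440} (2015), 443--463; arXiv:1505.07819.
\bibitem{go} S. Gorchinskiy, D. Orlov, \emph{Geometric phantom categories}, Publ. Math. IH\'ES {\bf 117} (2013), 329--349.
\bibitem{vh} J. van Hamel, \emph{Lichtenbaum--Tate duality for varieties over $p$-adic fields}, J. reine angew. Math. {\bf 575} (2004), 101--134.
\bibitem{kahn96} B. Kahn, \emph{Applications of weight-two motivic cohomology}, Doc. Math. {\bf 1} (1996), 395--416.
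\bibitem{kahn12} B. Kahn, \emph{Classes de cycles motiviques \'etales}, Algebra Number Theory {\bf 6} (2012), 1369--1407.
\bibitem{kahn} B. Kahn, \emph{Torsion order of smooth projective surfaces} (with an appendix by J.-L. Colliot-Th\'el\`ene), Comment. Math. Helv. {\bf 92} (2017), 839--857. Numbering as in arXiv:1605.01762.
\bibitem{ks} B. Kahn, R. Sujatha, \emph{Motivic cohomology and unramified cohomology of quadrics}, J. Eur. Math. Soc. {\bf 2} (2000), 145--177.
\bibitem{milne} J. S. Milne, \emph{Arithmetic duality theorems}, second edition, BookSurge, 2006.
\bibitem{sy} K. Sato, T. Yamazaki, \emph{Torsion birational motives of surfaces and unramified cohomology}, arXiv:2309.00430.
\bibitem{vz} A. V\'arilly-Alvarado, D. Zywina, \emph{Arithmetic $E_8$ lattices with maximal Galois action}, LMS J. Comput. Math. {\bf 12} (2009), 144--165.
\end{thebibliography}

\end{document}
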